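# Rational plane curves with singularities of multiplicity greater than one third of the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Kustin, Polini, and Ulrich decomposed the space of parameterized rational plane curves of even degree $d$ according to the singularities of multiplicity $d/2$. We treat every degree $d$ and all singularities of multiplicity greater than $d/3$ and at least three, over $\mathbb C$. The points may be infinitely near and their multiplicities may differ. We decide which configurations occur, prove that each one gives an irreducible family, and compute its dimension. For equal multiplicities we also find all closure relations. The bound is sharp: irreducibility fails at multiplicity $d/3$. The main step is an irreducibility theorem for rational curves on weak del Pezzo surfaces.

## Table of Contents

0. Introduction, terminology, and preliminary results.
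1. Walls and the Gluing Lemma.
2. The Pencil Lemmas.
3. The Splitting Lemma.
4. Irreducibility on weak del Pezzo surfaces.
5. Decomposition of the space of true triples.
6. Singularities of multiplicity equal to degree divided by three.

## Section 0. Introduction, terminology, and preliminary results.

### Subsection 0.A. Introduction.

Let $\mathbb T_d$ be the space of triples of forms of degree $d\ge3$ in $\mathbb C[x,y]$ which parameterize a plane curve birationally and without base points. It is open in an affine space of dimension $3d+3$.

Suppose that $d=2c\ge6$. In [CKPU, Sections 4 and 6] it is shown that the points of multiplicity $c$ on, or infinitely near, such a curve form one of seven configurations. The corresponding strata are irreducible, and their dimensions and closure relations are computed. The method rests on generalized zeros of a Hilbert-Burch matrix, and these detect only multiplicities equal to a column degree.

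Fix an integer $m$ with
$$m>d/3\quad\text{and}\quad m\ge 3 .$$
Call a point on, or infinitely near, a curve *heavy* if its multiplicity is at least $m$. The heavy points fall into chains, each point of a chain lying in the first neighborhood of the preceding one (Lemma 5.1). A *configuration* $\#$ is a finite unordered list of non-increasing sequences of integers $\ge m$. Let $S_\#\subseteq\mathbb T_d$ consist of the triples whose chains of heavy points have exactly these multiplicities.

**Theorem 0.1.** *Suppose that $\#$ has $s$ chains and $r$ entries $m_1\ge\dots\ge m_r$.*

1. *The set $S_\#$ is non-empty if and only if $r=0$ or one line of the following table holds.*

| $r$ | condition |
|---|---|
| $1$ | $m_1<d$ |
| $2,3$ | $m_1+m_2\le d$ |
| $4$ | $m_1+m_2\le d$, and not all $m_i$ equal $d/2$ |
| $5,6$ | $m_1+\dots+m_5\le 2d$ |
| $7$ | $2m_1+m_2+\dots+m_7\le 3d$ |
| $8$ | $3m_1+2(m_2+\dots+m_8)\le 6d$ |

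2. *If $S_\#$ is non-empty, then it is irreducible, of dimension $3d+3+r+s-\sum m_i$.*

Let $\mathbb T_{d,m}\subseteq \mathbb T_d$ be the open set where no multiplicity exceeds $m$. There a configuration is a partition $\lambda$, whose parts are the lengths of the chains. Write $\lambda'\le\lambda$ if the parts of $\lambda$ can be assigned to parts of $\lambda'$ so that those assigned to any one part add up to at most that part.

**Theorem 0.2.** *The closure of $S_\lambda$ in $\mathbb T_{d,m}$ is $\bigcup_{\lambda'\le\lambda}S_{\lambda'}$.*

**Theorem 0.3.** *Let $m\ge4$ be prime to $3$ and let $d=3m$. The triples in $\mathbb T_d$ whose points of multiplicity at least $m$ form a single chain of nine $m$-fold points make up a reducible set.*

For $d=2c$ and $m=c$, Theorems 0.1 and 0.2 return the seven configurations, the dimensions, and the poset of [CKPU]. That paper also works in positive characteristic; our proofs need characteristic zero.

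Later work has gone in other directions. Busé and D'Andrea [BD] read the multiplicities of the infinitely near points of a single curve from its syzygies. Cox and Iarrobino [CI] stratify by the degrees of the syzygies. General irreducibility criteria for equisingular families, as in [GLS], require singularities which are small compared with the degree.

The closest result is Testa's theorem [Te], extended in [BLRT]. It says that on a del Pezzo surface, general if of degree one, the rational curves of a given class form an irreducible family, apart from the anticanonical class in degree one. This yields the irreducibility in Theorem 0.1 when no heavy point is infinitely near. Infinitely near points create $(-2)$-curves, and [Te] and [BLRT] do not prove irreducibility on such surfaces. Theorem 4.2 does so for all classes that we need. Its proof does not use Testa's theorem.

We do borrow Testa's plan: use Mori's bend and break to find a standard reducible curve in every component of the moduli space. Section 1 sets up the reducible curves. In Section 2 we fix a singular point of a moving curve and study how the curve breaks. In Section 3 we shrink the piece that carries the singular point, and then move that point to the node of an anticanonical curve $Z$. This forces $Z$ to split off, in the spirit of [CH]. Section 4 is an induction from a class to its adjoint. Sections 5 and 6 return to plane curves.

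### Subsection 0.B. Terminology.

On a smooth projective surface with canonical class $K$, put $\deg D=-K\cdot D$. Let $V(D)$ be the space of maps from $\mathbb P^1$, up to reparameterization, which are birational onto a curve of class $D$. A *family* is an irreducible component of some $V(D)$ with $\deg D>0$.

A *weak del Pezzo surface* $X$ has $-K$ nef and big. We write $R$ for the union of its $(-2)$-curves and $X\to\bar X$ for the contraction of $R$. A *conic class* is the class of a fiber of a morphism $X\to\mathbb P^1$ with general fiber $\mathbb P^1$. We call $X$ *admissible* if

* $R$ is a disjoint union of chains,
* $X\setminus R$ is simply connected, and
* $|-K|$ contains an irreducible nodal curve $Z$.

We fix $Z$, with node $z_0$ and normalization $\tilde Z$. Notice that $Z\cap R=\emptyset$.

All stable maps have genus zero; see [FP]. An *immersed tree* is a stable map to $X$ which is unramified, has transversal branches at each node, and has no component mapping into $R$.

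A *cluster* is a set of $r$ points on or infinitely near $\mathbb P^2$ forming $s$ chains. Each point of a chain after the first lies on the exceptional curve of its predecessor and on no earlier one. The clusters with given chain lengths form an irreducible variety $\mathcal B$ of dimension $r+s$. On the blow-up of a cluster, $L$ is the class of a line and $E_i$ is the total exceptional class of the $i$-th point.

### Subsection 0.C. Preliminary results.

**Fact 0.4** ([AC], [Ko, II.1 and II.3]). *A component of $V(D)$ has dimension at least $\deg D-1$. If its dimension is positive, then equality holds. In that case its general member is an immersion with normal bundle $N=\mathcal O(\deg D-2)$, is transversal to any given curve, and misses any given finite set.*

*If the surface varies smoothly over an irreducible base $\mathcal B$, then every component of the relative space has dimension at least $\dim\mathcal B+\deg D-1$. The relative space is smooth over $\mathcal B$ at immersions of positive degree.*

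**Fact 0.5** ([De], [Do, Chapter 8]). *Let $X$ be a weak del Pezzo surface.*

1. *One has $\dim|-K|=K^2$, and the general member of $|-K|$ is smooth.*
2. *If the Picard number $\rho$ is at least $3$, the cone of curves is spanned by $(-1)$-curves and $(-2)$-curves.*
3. *A nef class of square zero is a multiple of a conic class. A non-zero nef class has degree at least $2$, except for $-K$ when $K^2=1$.*
4. *If $K^2\ge3$, then $-K$ is very ample on $\bar X$. If $K^2=2$ or $1$, then $\bar X$ is a double cover of the plane or of a quadric cone, respectively.*

**Observation 0.6.** *An immersed tree $f$ is a smooth point of the space of stable maps to $X$. If its class is $D$, then its general deformation lies in $V(D)$.*

*Proof.* The normal bundle is $\omega\otimes f^*\mathcal O(-K)$. Its $H^1$ is dual to $H^0(f^*\mathcal O(K))=0$, so $f$ is a smooth point on a component of dimension $\deg D-1$. The same argument on the two sides of a node shows that the deformations keeping this node have dimension $\deg D-2$. Finally, an immersion of $\mathbb P^1$ is birational onto its image. ∎

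**Observation 0.7.** *Let $X$ be admissible and let $D\neq0$ be nef.*

1. *If $D\cdot E=0$ for a $(-1)$-curve $E$, then the contraction of $E$ is admissible, and $V(D)$ is dense and open in the corresponding space on the contraction.*
2. *If there is no such $E$ and $\rho\ge3$, then $D+K$ is nef.*
3. *If $\rho\le2$, then $V(D)$ is irreducible or empty.*
4. *If $D^2>0$, then $V(D)\ne\emptyset$.*

*Proof.* Let $X'$ be the contraction in (1). Its $(-2)$-curves come from those of $X$ which miss $E$. Hence $X\setminus R$ maps birationally to $X'\setminus R'$, and the latter is simply connected. Also $Z$ maps isomorphically, since $Z\cdot E=1$. Density follows from Facts 0.4 and 0.5(3). Assertion (2) follows from Fact 0.5(2). In (3) the surface is toric, and the maps are given by tuples of binary forms of prescribed degrees.

We prove (4) by induction, using Observation 0.6. If $\rho\le2$, smooth a connected union of general lines, or of general sections and fibers. Otherwise we may assume that $D+K$ is nef. If $D+K=0$, take $Z$. If $D+K$ is $j$ times a conic class, attach $j$ general conics to $Z$. If $K^2=1$ and $D+K=-K$, join two copies of $\tilde Z$ over $z_0$ along different branches. In the remaining cases attach $Z$ to a general member of a family in $V(D+K)$. ∎

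**Observation 0.8.** *Suppose that $D=D_1+D_2$, that $D+K$ and $D_2\ne0$ are nef, and that $D_1+K$ is effective and non-zero. If $D_2\cdot(D_1+K)=0$, then $D_2$ and $D_1+K$ are multiples of one conic class.*

*Proof.* One has $(D_1+K)^2=(D+K)\cdot(D_1+K)\ge0$. Apply the Hodge Index Theorem. ∎

## Section 1. Walls and the Gluing Lemma.

In this section we describe the two-component curves in the boundary of a family. We take limits on $\bar X$, so that multiple covers of $(-2)$-curves disappear. Lemma 1.3 produces such curves, and the Gluing Lemma lets us move the point where their components meet.

**Data 1.1.** Let $X$ be admissible and let $W$ be a family in $V(D)$, of dimension $n=\deg D-1\ge2$. Let $\widetilde W$ and $\overline W$ be its closures in the spaces of stable maps to $X$ and to $\bar X$. The first surjects onto the second. A component of a domain is *real* if it is not contracted in $\bar X$. The *cycle* of a stable map is the image of its real components, counted with multiplicity and viewed on $X$.

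By Fact 0.4, an irreducible set of cycles of total degree $\delta$ with $a$ rational components, counted with multiplicity, has
$$\text{dimension at most }\ \delta-a.\tag{1.2}$$
If equality holds, then the components are independent general members of families, and any repeated component has degree one. The bound drops by one if some component other than $Z$ always passes through $z_0$. Indeed, such a component has degree at least two.

A stable map to $\bar X$ is *rigid* if it is isolated among the maps with the same cycle. This holds under the following three conditions: each real component is birational onto its image; each maximal contracted connected subcurve meets exactly three real components; and real branches joined at a node, or by such a subcurve, have different image germs. In particular, a map whose cycle is reduced with at most three components is rigid.

A *wall* of $W$ is an irreducible divisor in $\overline W$ whose general point is a two-component map $C_1\cup C_2$, with $(C_1,C_2)$ general in a product $W_1\times W_2$ of families. We write $D_i$ for the class of $C_i$. The wall is *pinned* if its node maps to a singular point of $\bar X$, and *loose* otherwise. Always $\deg D=\deg D_1+\deg D_2$, but $D-D_1-D_2$ may be a non-zero class supported on $R$.

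**Lemma 1.3.** *Let $f\in\overline W$ be rigid, and choose $j$ nodes of its domain. Then $f$ lies on an irreducible subvariety of $\overline W$ along which these nodes persist and whose cycles move in dimension at least $n-j$. If $j=1$, this subvariety is a wall, and the two halves of $f$ lie in $\overline W_1$ and $\overline W_2$.*

*Proof.* Locally, persistence of a node is one equation. The map to cycles is finite near $f$. For $j=1$, stability shows that both halves have a real component, so equality holds in (1.2) with $a=2$. ∎

**Observation 1.4.** *Let $f\in\widetilde W$, and let $T$ be a maximal connected subcurve mapping non-constantly into $R$. Then $T$ cannot be attached to the rest of the domain by a single branch transversal to $R$.*

*Proof.* Write $f_*T=\sum_{i=p}^q a_i\alpha_i$, with consecutive $(-2)$-curves $\alpha_i$ and all $a_i>0$. A neighborhood of $T$ deforms to a piece of a nearby member of $W$. This piece meets $\alpha_p+\dots+\alpha_q$ non-negatively. But the intersection number is at most $-a_p-a_q+1<0$. ∎

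The next lemma is a form of the description of adjoint rigid covers by Lehmann and Tanimoto [LT, Section 6]. We include a proof.

**Lemma 1.5.** *Let $U$ be the universal curve over the immersions in a family of degree at least $3$. Then the general fiber of $U\to X$ is irreducible.*

*Proof.* The morphism $U\to X$ is smooth. Let $Y'\to X$ be the normalization of $X$ in the algebraic closure of $\mathbb C(X)$ in $\mathbb C(U)$. Then $U$ maps into the locus where $Y'\to X$ is étale. Resolve $Y'$ to get $\phi\colon Y\to X$, and put $H=-\phi^*K$.

Our curves lift to $Y$ with ample normal bundle. So $Y$ is rational, and the lifts have positive self-intersection. They miss the ramification divisor $K_Y+H$. Hence this divisor has negative definite support, and $h^0(K_Y+H)=1$. Kawamata-Viehweg vanishing gives
$$h^0(K_Y+H)=1+\tfrac12H\cdot(K_Y+H).$$
Thus $H\cdot(K_Y+H)=0$, and $Y'\to X$ is étale over $X\setminus R$. It therefore has degree one. ∎

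**Lemma 1.6 (The Gluing Lemma).** *Adopt Data 1.1 with $\deg D\ge5$. Consider a loose wall with $\deg D_1,\deg D_2\ge2$.*

1. *One has $D=D_1+D_2$.*
2. *Glue any $f_1\in\widetilde W_1$ to any immersion in $W_2$, at any two points with the same image in $X$. The resulting stable map to $\bar X$ lies in $\overline W$.*
3. *The family $W$ is determined by $W_1$ and $W_2$.*

*Proof.* The general $C_1$ and $C_2$ are transversal to $R$ and to each other. By Observation 1.4, a lift of $C_1\cup C_2$ to $\widetilde W$ has no component in $R$. This proves (1), and the lift is an immersed tree.

Let $\widetilde U_1$ be the universal curve over $\widetilde W_1$, and let $U_2$ be the one over the immersions in $W_2$. Since $U_2\to X$ is smooth, every component of $\widetilde U_1\times_XU_2$ dominates $X$. One of the two degrees is at least $3$, so Lemma 1.5 shows that this product is irreducible. Its dimension is $n-1$, so it parameterizes the wall. This proves (2). Assertion (3) now follows from Observation 0.6. ∎

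## Section 2. The Pencil Lemmas.

In this section we break a singular curve so that one piece stays singular. We also need control over the other piece. Lemma 2.4 does this with a fixed double point. Lemma 2.5 handles the case in which triple points interfere.

**Observation 2.1.** *Let $z,q_1,\dots,q_t$ be general points of an admissible surface $X$. Let $C\not\subseteq R$ be a rational curve, of degree bounded in advance. If $C$ has multiplicity $\mu$ at $z$ and contains $t'$ of the $q_i$, then $\deg C\ge\mu+t'+1$.*

*Proof.* If $t'>0$, apply Fact 0.4 on the blow-up $X_z$ of $X$ at $z$. If $t'=0$, we may regard $z$ as a general point of a smooth anticanonical curve $\Lambda$. Then $\deg C=C\cdot\Lambda\ge\mu$. Equality would give $\mu>0$ and $\mathcal O_\Lambda(C)\cong\mathcal O_\Lambda(\mu z)$. Only finitely many $z$ satisfy such a relation. ∎

Suppose that $p_a(D)>0$ in Data 1.1. The general member of $W$ is a singular immersed curve, and sections of its normal bundle take arbitrary values at any $n$ points. The normal displacements of the branches through a singular point all come from the velocity of that point. It follows that any two such branches are transversal, and that the singular point sweeps out $X$. If $n\ge3$, it also follows that all singular points are nodes.

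For $n\ge3$, we say that $W$ *has triple points* if the following holds for general $z,q_1,\dots,q_{n-3}$. Some member of $\overline W$ contains the $q_i$ and has multiplicity at least $3$ at $z$. By Observation 2.1, its cycle is irreducible and the multiplicity is exactly $3$.

**Data 2.2.** Adopt Data 1.1. Let $\mu\in\{2,3\}$ and $t=n-\mu-1\ge0$. A *$\mu$-pencil* is an irreducible one-dimensional set of members of $W$ with an ordinary $\mu$-fold point at a general point $z$, passing through general points $q_1,\dots,q_t$.

Complete it in the space of stable maps to $X_z$ if $\mu=2$, and to $X$ if $\mu=3$. Make a base change and take the minimal resolution of the total space. We get a smooth surface $\mathcal S\to B$ with reduced nodal fibers $\mathcal S_b$, and a map $f\colon \mathcal S\to X$ of degree $h>0$. There are sections $\tau_i$ which $f$ contracts to $q_i$.

By Observation 2.1, the cycle of a fiber has at most two components, counted with multiplicity. If it has two, then its multiplicity at $z$ is exactly $\mu$. Moreover, each $q_i$ lies on only one real component, and Observation 2.1 is an equality for both components.

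Each node $\nu$ of a fiber divides that fiber into two *sides*. Choose one side $P_\nu$ for each node. Then $P_\nu^2=-1$, and $P_\nu\cdot P_{\nu'}=0$ for $\nu\ne\nu'$. So a class $\mathcal L$ of degree zero on the fibers satisfies, for some number $\gamma$,
$$\mathcal L\equiv\gamma\,\mathcal S_b-\sum_\nu(\mathcal L\cdot P_\nu)P_\nu.\tag{2.3}$$

**Lemma 2.4 (The Double Point Lemma).** *Suppose that $p_a(D)>0$ and $\deg D\ge4$, and take a $2$-pencil. Let $J$ be the set of nodes which separate a real component $C'$ with a double point at $z$ from a real component $G$ missing $z$. For $\nu\in J$, let $P_\nu$ be the side containing $G$.*

1. *Every section of $\mathcal S\to B$ which maps into $R$ meets some $P_\nu$ with $\nu\in J$.*
2. *If $W$ does not have triple points, then $\sum_{\nu\in J}f_*P_\nu=h(D+K)$. Furthermore, $\tau_i$ meets exactly $h+\tau_i^2$ of these sides.*

*Proof.* The discussion above shows that $2$-pencils exist. Let $e$ be the exceptional curve of $X_z$, and let $\tilde f\colon\mathcal S\to X_z$ be the lifted map. Put
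$$\mathcal L=-f^*K-2\tilde f^*e-\textstyle\sum\tau_i .$$
This class has degree $(n+1)-4-(n-3)=0$ on the fibers. Its degree on a side is as follows.

* It is zero if the side maps into $R$.
* It is positive if the side maps onto $e$. Such a side occurs only if $W$ has triple points.
* It is $1-\mu'$ if both sides have a real component and the one on the given side has multiplicity $\mu'$ at $z$. This is the equality in Observation 2.1.

Choose all sides in (2.3) to have non-negative degree. Only the sides $P_\nu$ with $\nu\in J$, and the sides mapping onto $e$, contribute. Pushing forward to $X$ gives
$$\sum_{\nu\in J}f_*P_\nu=\gamma D+hK .$$
The left side is effective or zero, so $\gamma>0$.

A section mapping into $R$ has $\mathcal L$-degree zero, and it misses the sides mapping onto $e$. By (2.3) it meets $\gamma$ of the sides $P_\nu$ with $\nu\in J$. This proves (1).

In (2), no side maps onto $e$. Push (2.3) forward to $X_z$ and intersect with $e$. This gives $2h=2\gamma$. Finally, intersect (2.3) with $\tau_i$ and use $\mathcal L\cdot\tau_i=-\tau_i^2$. ∎

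**Lemma 2.5 (The Triple Point Lemma).** *Suppose that $W$ has triple points and $\deg D\ge5$. Consider the members of $\widetilde W$ with cycle $C'+G$, where $C'$ is singular at a general point and $G\ne C'$ is irreducible.*

1. *There is such a member with $\deg G\ge2$.*
2. *Let $D'$ be the class of a family of degree at least $2$. There is such a member with a side which contains $G$, does not contain $C'$, and has positive intersection with $D'$.*

*Proof.* The curves with a triple point at $z$ move in dimension $n-3\ge1$, so they fill a family on $X_z$. Its general member is transversal to $e$ and to $R$, and lies in $W$ by Observation 1.4. Hence a $3$-pencil exists. After base change, the three branches at $z$ give distinct sections $\sigma_1,\sigma_2,\sigma_3$.

These sections are contracted by $f$, so $(\sigma_1-\sigma_2)^2<0$. By (2.3), some node separates $\sigma_1$ from $\sigma_2$. Both sides then contain real components through $z$, with multiplicities $2$ and $1$. Call them $C'$ and $G$. This proves (1). It also proves (2) unless $G\cdot D'=0$. In that case the Hodge Index Theorem shows that $D'$ is a conic class. Let $g\colon X\to\mathbb P^1$ be its fibration.

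Assume that (2) fails. Each fiber of $\mathcal S$ has one real component of multiplicity at least $2$ at $z$. Choose the sides $P_\nu$ away from this component, and put $w_\nu=f^*D'\cdot P_\nu\ge0$. By assumption, $w_\nu>0$ only when $P_\nu$ maps into $R$. Such a side misses every $\sigma_a$.

Contract all the $P_\nu$ to get a $\mathbb P^1$-bundle $\mathcal S'\to B$, with three distinct sections $\sigma'_a$. The class $\xi=f^*D'+\sum w_\nu P_\nu$ comes from $\mathcal S'$. It is positive on the fibers and satisfies
$$\xi\cdot\sigma'_a=0,\qquad \xi^2=\textstyle\sum w_\nu^2 .$$
So the $\sigma_a'$ are numerically equivalent and have non-negative square. The Hodge Index Theorem now gives $\xi^2=(\sigma_a')^2=0$. Thus all $w_\nu$ vanish, $\mathcal S'\cong B\times\mathbb P^1$, and $g\circ f$ factors through the second projection.

Consequently, $g$ induces the same cover $\mathbb P^1\to\mathbb P^1$ on every member of the pencil. Its degree is at least $3$, because of the triple point. The pencil is a family on the blow-up of $X$ at $z$ and the $q_i$. By Fact 0.4, the cover is unramified over every reduced fiber of $g$. So $g$ has two non-reduced fibers.

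A singular fiber of $g$ has degree two. If it contains a $(-1)$-curve with multiplicity one, successive contractions show that it is a reduced chain. Therefore the part of a non-reduced fiber outside $R$ is a double curve. The double cover of $\mathbb P^1$ branched under our two fibers thus induces a connected étale double cover of $X\setminus R$. This contradicts admissibility. ∎

## Section 3. The Splitting Lemma.

This section shows that a curve in any family can split off $Z$ while the remainder stays irreducible. We state the result first. Lemmas 3.2 and 3.3 confine a singular point to a piece of degree three or four. Lemma 3.4 moves that point to $z_0$.

**Lemma 3.1 (The Splitting Lemma).** *Adopt Data 1.1. Assume that $\deg D\ge5$ and that $D+K$ is nef and non-zero. Then $W$ has a loose wall of one of the following types.*

1. *$W_1$ is the family containing $Z$, and $D_2=D+K$.*
2. *$D+K=jF$ for a conic class $F$ and some $j\ge2$, and $(D_1,D_2)=(D-F,F)$.*

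We keep these hypotheses throughout the section. They imply that $p_a(D)\ge2$. Call a wall *good* if
$$\deg D_1\ge3,\qquad p_a(D_1)>0,\qquad \deg D_2\ge2 .$$
Suppose that Lemma 1.3 is applied at a node whose first half is a single curve singular at a general point. Then the first two conditions hold. Indeed, Observation 2.1 bounds the degree, and deformations of a singular parameterized germ remain singular.

**Lemma 3.2.** *The family $W$ has a good wall.*

*Proof.* If $W$ has triple points, apply Lemmas 2.5(1) and 1.3. Otherwise take a general $C\in W$. Let $z$ and $q_1$ be two of its nodes, and let $q_2,\dots,q_{n-3}$ be general points on it. These points have $n$ preimages in all, so they can be moved arbitrarily. Thus they are general points of $X$, and $C$ belongs to a $2$-pencil.

Take general very ample curves $A$ and $A'$ through $q_1$. The effective divisors $f^*A-\tau_1$ and $f^*A'-\tau_1$ have no common component. Indeed, the general member passes through $q_1$ only once, and no component of a fiber is contracted to $q_1$. Their intersection number is $hA\cdot A'+\tau_1^2$.

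These divisors meet in $h(A\cdot A'-1)$ points away from $f^{-1}(q_1)$. They also meet on the second branch of $C$ at $q_1$. Hence $h+\tau_1^2>0$. By Lemma 2.4(2), there is a fiber $C'+G$ with $q_1\in G$, and so $\deg G\ge2$. Apply Lemma 1.3. ∎

**Lemma 3.3.** *A good wall with $\deg D_1$ minimal satisfies one of the following conditions.*

(a) *It is loose and $D_2\cdot(D_1+K)=0$.*

(b) *One has $\deg D_1=\mu+1$ with $\mu\in\{2,3\}$. For general $z$, some member of $\overline W_1$ with irreducible cycle has multiplicity at least $\mu$ at $z$.*

*Proof.* Assume that neither holds. Then $\deg D_1\ge4$, and $\deg D_1\ge5$ if $W_1$ has triple points. Fix a general $C_2$. We degenerate $C_1$ to $C'+G$, with $C'$ singular at a general point, so that $C_2$ is attached on the side of $G$.

* If the wall is pinned, the attaching point gives, after base change, a section of a $2$-pencil in $W_1$ which maps into $R$. Use Lemma 2.4(1).
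* If the wall is loose and $W_1$ does not have triple points, use Lemma 2.4(2). Since $D_2\cdot(D_1+K)>0$, some $P_\nu$ meets $C_2$. The Gluing Lemma allows us to attach $C_2$ there.
* If the wall is loose and $W_1$ has triple points, use Lemma 2.5(2) and the Gluing Lemma.

In each case $\overline W$ contains a map with reduced cycle $C'+G+C_2$ in which $C'$ carries just one node of the domain. Lemma 1.3 at this node gives a good wall with smaller $\deg D_1$. ∎

**Lemma 3.4.** *Suppose that a good wall satisfies* (b) *but not* (a). *Then $\overline W$ contains a rigid map with two or three real components, one of which maps birationally onto $Z$. If there are three, then $K^2=1$.*

*Proof.* Let $\overline W\to W^*$ be the Stein factorization of the map to cycles. A point of $W^*$ is a connected set of stable maps with a common cycle, and $\dim W^*=n$.

*Step 1: a cycle containing $Z$.* Let the point $z$ of (b) tend to $z_0$ along a curve. The limit $f_1\in\widetilde W_1$ has multiplicity at least $\mu$ at $z_0$. Since $Z\cdot D_1=\mu+1<2\mu$, its cycle contains $Z$. Carry a fixed general $C_2$ along this degeneration, inside the wall. We reach a point $\Phi\in W^*$.

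Call the situation *simple* if $\mu=2$ and $Z$ occurs only once in $f_1$. In the simple case we arrange that $C_2$ is attached at a point outside $Z$. This is automatic for a pinned wall. For a loose wall it follows from $D_2\cdot(D_1+K)>0$ and the Gluing Lemma.

The curve $C_2$ occurs once in the cycle and meets the other components in a finite set. So it has the same single attaching point in every map of $\Phi$. It crosses $Z$ transversally at $\deg D_2$ points. We conclude:

$(*)$ Every map near $\Phi$ has at least $\deg D_2-1$ transversal crossings with $Z$ away from $z_0$. In the simple case it has $\deg D_2$ of them.

*Step 2: many cycles containing $Z$.* We claim that $\Phi$ lies on an irreducible set $\mathcal Y\subseteq W^*$ of cycles containing $Z$, with one of the following properties:

* $\dim\mathcal Y\ge n-2$; or
* $\dim\mathcal Y\ge n-3$, and all its cycles have multiplicity at least $3$ at $z_0$.

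If $\mu=2$ and $Z$ occurs more than once in $f_1$, just vary $C_2$. This gives the second alternative.

In the other cases, consider the pairs in $W^*\times(X\setminus R)$ for which the cycle has multiplicity at least $\mu$ at the point. At a general point of our degeneration, the map $C_1\cup C_2$ is rigid. Near it, choosing a divisor of degree $\mu$ on the domain adds $\mu$ parameters. Requiring this divisor to map to the point imposes $2\mu$ equations. So our degeneration lies in a component of dimension at least $n+2-\mu$.

The fiber of this component over $z_0$ has dimension at least $n-\mu$ at $\Phi$. Suppose that one of its cycles near $\Phi$ did not contain $Z$. By $(*)$, its intersection number with $Z$ at $z_0$ would be at most $3$ if $\mu=2$, and at most $5$ if $\mu=3$. Both bounds are smaller than $2\mu$. This proves the claim.

Write the general cycle of $\mathcal Y$ as $kZ+\Gamma$, where $\Gamma$ does not contain $Z$ and has $a$ components counted with multiplicity. Since $n\ge4$, we have $a\ge1$. By (1.2) and the sentences after it, $\Gamma$ is reduced and one of the following holds:

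* $k=1$ and $K^2+a\le3$; or
* $k\ge2$, $K^2=1$, and $k+a\le4$.

In the first case the lemma is proved. In the second case, if $k+a=4$, the components of $\Gamma$ are general in their families, and one has degree at least two.

*Step 3: multiple copies of $Z$.* Assume that $k\ge2$. A *$Z$-part* of a stable map is a maximal connected subcurve on which the map is non-constant and factors through $\tilde Z$. Two $Z$-parts can be joined directly only over $z_0$, along different branches.

Consider a $Z$-part of degree $u$, and a branch of $Z$ at $z_0$ along which it is not joined to another $Z$-part. There the $Z$-part crosses the other branch with total multiplicity $u$. This gives every nearby member of $W$ at least $u$ intersections with $Z$ near $z_0$.

We show that there is an $(n-2)$-dimensional set of cycles containing $Z$. Take a general point of $\mathcal Y$ close to $\Phi$.

Suppose first that, in one of its maps, all $Z$-parts have degree one. Four real components cannot be joined at one point, because that point would be $z_0$ and a general member of a moving family misses $z_0$. So the map is rigid. It has at most four real components, so some copy of $Z$ carries at most two nodes. Apply Lemma 1.3 to these nodes. The copy of $Z$ has degree one and cannot move, so we get the required set.

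Suppose next that each of its maps has a $Z$-part of degree at least two. Surround $z_0$ and the points of $\Gamma\cap Z$ by small discs in $Z$. A nearby member of $W$ meets $Z$ in $\deg D$ points, and at most one of them lies outside the discs:

* If $k=2$, there are $4$ intersections near $z_0$ and $\deg D_2-1$ given by $(*)$. Also $\deg D\le\deg D_2+4$.
* If $k=3$, then $\Gamma$ is a general irreducible curve of degree $\deg D-3$, and there are at most two $Z$-parts. If there is no direct junction between $Z$-parts, we count $6+(\deg\Gamma-2)>\deg D$ intersections, which is impossible. If there is one, then $\Gamma$ is attached at a single point. We count at least $3+(\deg\Gamma-1)=\deg D-1$ intersections inside the discs.

Now require the cycle to contain two given points of $Z$ outside the discs. These two equations hold at our point of $W^*$, and nearby they force the cycle to contain $Z$. Again we get the required set.

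By (1.2), the general cycle of this set is either reduced with at most three components, or equal to $2Z+C'$ with $C'$ general. In the latter case a $Z$-part of degree two would give $4+(\deg C'-1)>\deg D$ intersections. So both $Z$-parts have degree one. In either case the map is rigid. ∎

*Proof of Lemma 3.1.* Take a good wall as in Lemma 3.3. Suppose that it satisfies (a). The class $D_1+K$ is effective, because $p_a(D_1)>0$. If it is non-zero, Observation 0.8 gives type (2).

If $D_1=-K$, then $K^2\ge3$, and $V(-K)$ is irreducible. Indeed, the anticanonical curves with a marked singular point in $X\setminus R$ form a projective bundle over $X\setminus R$, by Fact 0.5(4). Those which are irreducible form an open subset. So the wall has type (1).

If (a) fails, take the map of Lemma 3.4. Suppose that a copy of $Z$ carries only one node. Lemma 1.3 gives a loose wall with $Z\in W_1$. Its second family has degree at least two, by Fact 0.5(3) and the inequality $\deg D\ge5$. So $D_2=D+K$ by Observation 1.4, and the wall has type (1).

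Otherwise $K^2=1$ and the map is a chain $G\cup Z\cup C'$, with $G,C'\ne Z$. Name the ends so that $\deg C'\ge2$. Lemma 1.3, at the node between $Z$ and $C'$, gives a loose wall with $G\cup Z\in\overline W_1$. Here $D_1+K$ is effective and non-zero. If $D_2\cdot(D_1+K)=0$, the wall has type (2) by Observation 0.8.

If $D_2\cdot(D_1+K)>0$, lift $G\cup Z$ to $\widetilde W_1$. The Gluing Lemma lets us attach a general $C_2$ to this lift at a point outside $Z$. Now $Z$ carries only one node, and the previous case applies. ∎

## Section 4. Irreducibility on weak del Pezzo surfaces.

We now apply the Splitting Lemma inductively. Theorem 4.2 is the main result of the section. Lemmas 4.3 and 4.4 supply the extra arguments needed when $K^2=1$.

**Observation 4.1.** *The blow-up of a general cluster with $r\le8$ is admissible. Its $(-2)$-curves are the classes $E_i-E_j$ for consecutive points of a chain.*

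*Proof.* Take a nodal cubic and $s$ general points on it, and let the chains follow the cubic. Its strict transform $Z$ has $Z^2=9-r>0$, so the surface is weak del Pezzo. These data have dimension $8+s$. Each cluster arises from a set of dimension at most $8-r$, by Fact 0.5(1). So we obtain a general cluster.

A $(-2)$-curve restricts trivially to $Z$. Since the $s$ points are general, its multiplicities along each chain add up to zero. Its degree in the plane is then zero, so it is exceptional. Finally, $X\setminus R$ contains the complement of $s$ points in $\mathbb P^2$ as a dense open set, and is therefore simply connected. ∎

On such a surface, the $(-1)$-curves have classes $E_i$ or $\ell=bL-\sum a_iE_i$, with $a_i\ge0$ and $\sum a_i=3b-1$. For $D=dL-\sum m_iE_i$ one computes
$$3\,D\cdot\ell=d-\textstyle\sum a_i(3m_i-d).\tag{4.a}$$

**Theorem 4.2.** *The space $V(D)$ is irreducible or empty in each of the following cases.*

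1. *$X$ is admissible with $K^2\ge3$, and $D$ is arbitrary.*
2. *$X$ is the blow-up of a general cluster with $r\le8$, and $D=dL-\sum m_iE_i$ with $3m_i<d$ for all $i$.*
3. *$X$ and $D$ are as in (2), but with $3m_i>d$ for all $i$.*

**Lemma 4.3.** *Theorem 4.2(2) holds for $r=8$ and $D=4L-\sum E_i$.*

*Proof.* Let $\mathcal V\to\mathcal B$ be the space of pairs consisting of a cluster and a member of $V(D)$. Such a pair is a rational quartic with $s$ smooth points on it. So $\mathcal V$ is irreducible.

Fix a point $o\in\mathbb P^2$. The pairs whose quartic has an ordinary triple point at $o$ form an irreducible set of dimension $8+s=\dim\mathcal B$. This set maps injectively to $\mathcal B$, since two such quartics through one cluster would have intersection number at least $17$. So it is a rational section, and $\mathcal V\to\mathcal B$ is smooth along it by Fact 0.4. An irreducible generic fiber with a smooth rational point is geometrically irreducible. ∎

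**Lemma 4.4.** *In the setting of Theorem 4.2(2), assume that $r=8$, $d\ge2$, $D$ is nef, and $V(D)$ is irreducible. Then the pairs consisting of a general $C\in V(D)$ and a point of $C\cap Z$ form an irreducible set.*

*Proof.* The class $D-L$ is nef by (4.a), and has positive square. If it equals $-K$, put $G=Z$. Otherwise let $G$ be a general member of a family in $V(D-L)$, which exists by Observation 0.7. Attaching a general line to $G$ gives an immersed tree in the closure of $V(D)$.

Let $U$ be the universal curve over the immersed trees in this closure, and put $I=U\times_X\tilde Z$. The space $I$ is smooth at each transversal crossing of a tree with $\tilde Z$. It is also smooth at each node of a tree which maps to $Z$, because $U\to X$ is a submersion at a node.

Our tree has $\deg D$ transversal crossings with $\tilde Z$ away from its node. If $G=Z$, two are on the line, and the other two are the preimages of $z_0$, each paired with the opposite branch. These crossings account for all points of $C\cap Z$ for nearby $C$. It suffices to show that they lie on one component of $I$.

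Let the line vary. The crossings on the line form an irreducible set, parameterized by an open subset of the product of $\tilde Z$ and the normalization of $G$. Given a crossing $x$ on $G$, move the attaching point of the line to $x$. Both $x$ and a crossing on the line tend to the node, which is a smooth point of $I$. So they lie on the same component. ∎

*Proof of Theorem 4.2.* If $V(D)$ is non-empty and $D$ is not nef, then $V(D)$ is a point. So assume that $D$ is nef. We induct on $\rho+\deg D$.

(1) By Observation 0.7 we may assume that $D+K$ is nef. The case $D=-K$ was settled in the proof of Lemma 3.1. Otherwise $\deg D\ge K^2+2\ge5$, and the Splitting Lemma applies to every family in $V(D)$. The type of the wall depends only on $D$, because $V(jF)=\emptyset$ for a conic class $F$ and $j\ge2$. By induction, $W_1$ and $W_2$ depend only on $D$. Apply Lemma 1.6(3).

(2) If some $m_i$ is zero, then so is the last multiplicity in its chain, and we contract that curve. By (1), we may therefore assume that $r\ge7$ and that all $m_i\ge1$. The class
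$$D+K=(d-3)L-\textstyle\sum(m_i-1)E_i$$
again satisfies the hypothesis of (2). It is nef and has positive square.

One has $\deg D\ge(d+8)/3\ge5$ for $d\ge7$. For $4\le d\le6$, all $m_i$ equal $1$. So $\deg D\ge5$, except in the case of Lemma 4.3. Thus every family $W$ has a wall of type (1), with $W_2=V(D+K)$ irreducible by induction.

If $r=7$, apply Lemma 1.6(3). If $r=8$, then $W_1=\{Z\}$ and $d-3\ge2$. Lemma 4.4, applied to $D+K$, shows that the wall is unique. Its general point lifts to an immersed tree by Observation 1.4. So the wall determines $W$ by Observation 0.6.

(3) By (1), assume that $r$ is $7$ or $8$. Let $\beta$ be the involution of $X$ given by Fact 0.5(4). Let $\iota$ be the isometry of $\operatorname{Pic}X$ which fixes $K$ and acts as $-1$ on $K^\perp$.

The class $L+\beta^*L$ is orthogonal to $R$ and invariant under $\beta$. The quotient $\bar X/\beta$ has Picard number one, so this class is a multiple of $K$. Hence $\beta^*L=\iota L$. The $E_i$ are exactly the classes of square $-1$ and degree $1$ orthogonal to $L$. Therefore each $\beta^*E_i$ equals some $\iota E_j$.

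Write $\beta^*D=d'L-\sum m_i'E_i$. Since $L-3E_j\in K^\perp$,
$$d'-3m_i'=D\cdot\iota(L-3E_j)=3m_j-d>0 .$$
Now apply (2) to $V(\beta^*D)\cong V(D)$. ∎

## Section 5. Decomposition of the space of true triples.

In this section we prove Theorems 0.1 and 0.2. The first step is to show that the heavy points of a curve form a cluster to which Section 4 applies.

**Lemma 5.1.** *The heavy points of a rational plane curve of degree $d$ form a cluster with $r\le8$. On its blow-up, the class $D=dL-\sum m_iE_i$ of the curve satisfies $\deg D\ge3$ and $D^2\ge1$.*

*Proof.* Multiplicities do not increase under blowing up, so a predecessor of a heavy point is heavy. Suppose that two heavy points were proximate to one point $p$. Then $p$ would have multiplicity at least $2m$. The line through $p$ and a heavy point in its first neighborhood would meet the curve at least $3m>d$ times. This is impossible, so the heavy points form a cluster.

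The genus formula gives $r\,m(m-1)\le(d-1)(d-2)$. Since $m\ge(d+1)/3$, this yields $r\le9(d-1)/(d+1)<9$.

The inequality $3\sum m_i^2\ge(d+1)\sum m_i$ can be rewritten as $(d+1)\deg D\ge3D^2+3d$. Adjunction gives $D^2\ge\deg D-2$. Together these give $\deg D\ge3$, and then $D^2\ge1$. ∎

*Proof of Theorem 0.1.* We may assume that $r\le8$. Let $\mathcal V_\#\to\mathcal B$ be the space of pairs consisting of a cluster with the chain lengths of $\#$ and a member of $V(D)$ on its blow-up. The inequalities in Lemma 5.1 hold whenever this space is non-empty.

By Fact 0.4, every non-empty fiber has dimension $\deg D-1$, and every component of $\mathcal V_\#$ dominates $\mathcal B$. Theorem 4.2(3) now shows that $\mathcal V_\#$ is empty or irreducible of dimension $r+s+\deg D-1$.

Each curve has an irreducible four-dimensional set of parameterizing triples, and determines its cluster up to finitely many choices. So the triples arising from $\mathcal V_\#$ form an irreducible set of dimension
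$$3d+3+r+s-\textstyle\sum m_i .$$

The set $S_\#$ comes from the open subset of $\mathcal V_\#$ where the strict transform has no point of multiplicity at least $m$. The other members have larger configurations. Each additional heavy point lowers the displayed number by at least $m-2\ge1$. So this open subset is dense, and (2) follows.

By Lemma 5.1 and Observation 0.7(4), the space $\mathcal V_\#$ is non-empty exactly when $D$ is nef and $D^2>0$ on the blow-up of a general cluster. The case $r\le1$ is immediate. Let $r\ge2$. The class $D$ is non-negative on the $(-2)$-curves and on the $E_i$. So it is nef exactly when (4.a) is non-negative for all the remaining classes of square $-1$ and degree $1$, which are effective. Up to order, their vectors $(a_i)$ are
$$(1^2),\quad(1^5),\quad(2,1^6),\quad(2^3,1^5),\quad(2^6,1^2),\quad(3,2^7).$$
All the numbers $3m_i-d$ are positive. Hence the last vector of length at most $r$ gives the strongest condition. These conditions are the inequalities in the table.

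If $D$ is nef and $D^2=0$, then $D$ is a multiple of a conic class $bL-\sum a_iE_i$ with all $3a_i>b$. Then
$$2b=\textstyle\sum a_i(3a_i-b)\ge\sum a_i=3b-2,$$
so $b\le2$. For $r\ge2$, this is exactly the excluded case $r=4$ with all $m_i=d/2$. ∎

*Proof of Theorem 0.2.* The relation $\lambda'\le\lambda$ is generated by two operations which lead from $\lambda'$ to $\lambda$: cutting a chain in two, and deleting a chain of length one. Take a curve in $S_{\lambda'}$.

To cut a chain, move one of its points off the exceptional curve of its predecessor, carrying the later points along. This gives a smooth family of surfaces. By Fact 0.4 the curve deforms with the surface. No new heavy point appears on nearby curves, so they lie in $S_\lambda$.

If a chain of length one is deleted, the curve defines a point of $\mathcal V_\lambda$. The curves of $S_\lambda$ are dense there. Thus $S_{\lambda'}\subseteq\overline{S_\lambda}$ in both cases.

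Conversely, let a one-parameter family in $S_\lambda$ tend to a curve $C_0$ in $\mathbb T_{d,m}$. The space of ordered sequences of $r$ blow-ups is projective, so the surfaces have a limit. Let $m_i'\le m$ be the multiplicities of $C_0$ at the limit points. The limit of the strict transforms is the strict transform of $C_0$ plus an effective divisor of class $\sum(m_i'-m)E_i$. The negative of this class is also effective, so every $m_i'$ equals $m$.

Thus the limit points are $r$ distinct heavy points of $C_0$. Effective classes $E_i-E_j$ remain effective in the limit. So each chain of $\lambda$ goes into a single chain of $C_0$, and the configuration $\lambda'$ of $C_0$ satisfies $\lambda'\le\lambda$. ∎

## Section 6. Singularities of multiplicity equal to degree divided by three.

We finish by showing that the strict inequality $m>d/3$ is needed. For $m=2$, the two types below underlie Artal Bartolo's Zariski pair of sextics with an $A_{17}$ point [Ar]. The extension to larger $m$ uses Halphen pencils.

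*Proof of Theorem 0.3.* Let $S$ be the set in question. Take a smooth cubic $\Lambda$ and a point $p\in\Lambda$ such that $\eta=\mathcal O_\Lambda(1)(-3p)$ has order $m$ or $3m$. Blow up nine times along $\Lambda$, starting at $p$. The normal bundle of the strict transform of $\Lambda$ is $\eta^{3}$. Since $m$ is prime to $3$, it has order $m$ in both cases.

It follows that $|-mK|$ is a relatively minimal elliptic fibration whose only multiple fiber is $m\Lambda$; see [CD, Section 2]. The chain of eight $(-2)$-curves lies in one fiber. The Picard number is $10$, so this fiber has nine components and all other fibers are irreducible. Its Euler number is at most $10$, whereas that of the surface is $12$. Hence there is another singular fiber. It is an irreducible rational curve with one double point.

The plane image of this fiber has degree $3m$ and multiplicity $m$ at the nine points, and it has one further double point. So it belongs to $S$. We obtain members of $S$ for both orders of $\eta$.

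The limit argument in the proof of Theorem 0.2 shows that the cluster varies continuously on $S$. Consider the open subset of $S$ where the cluster lies on a unique cubic and that cubic is smooth. It contains both of our examples. On it the strict transforms of the curve and the cubic are disjoint, so $\eta^{3m}$ is trivial. The order of $\eta$ is therefore locally constant. It takes both values $m$ and $3m$, so this open subset is disconnected, and $S$ is reducible. ∎
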